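\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{{\mathcal H}^{n-1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity of monotone maps for convex costs]{$L^\infty$-estimates, bounded variation and differentiability of monotone maps: a characterization of the costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
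We consider costs $c(x,y)=h(x-y)$, with $h$ an arbitrary convex function in $\R^n$, and maps that are monotone with respect to $c$. We determine exactly for which $h$ these maps satisfy local $L^\infty$-estimates modulo affine functions, have locally bounded variation, or are differentiable a.e. The three answers are the uniform, locally uniform and pointwise forms of a single roundness condition. If $h$ is homogeneous of degree $p>1$ and $C^2$ away from the origin, each property holds if and only if the Hessian of $h$ is positive definite on the unit sphere. For $h(x)=\sum|x_i|^p$ with $p\neq2$ all three fail, even for optimal maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper identifies the convex costs whose monotone maps have the basic regularity of classical monotone operators. We start from an $L^\infty$-estimate for such a map minus an affine function. The pointwise inequality behind that estimate then gives differentiability almost everywhere in the ordinary sense, and a related argument gives bounded variation. In each case we show that the hypothesis on the cost is also necessary.

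Throughout, $n\geq2$ and $h:\R^n\to\R$ is convex. No smoothness, homogeneity or growth is assumed. A multivalued map $T:\R^n\to\mathcal P(\R^n)$, with domain $\dom T=\{x:T(x)\neq\emptyset\}$, is \emph{$h$-monotone} if
\begin{equation}\label{eq:mon}
h(x-\xi)+h(y-\zeta)\leq h(x-\zeta)+h(y-\xi)\qquad\text{whenever }\xi\in T(x),\ \zeta\in T(y).
\end{equation}
Optimal maps for the cost $h(x-y)$ have this property, but it is much weaker than optimality. For $h(x)=|x|^2$ it is the usual monotonicity. In that case $T$ is differentiable a.e.\ and of locally bounded variation in the interior of its domain; see Mignot \cite{Mig} and Alberti and Ambrosio \cite{AA}.

Our starting point is the paper \cite{GM25} of Guti\'errez and Montanari. They take $h\in C^2(\R^n)$ homogeneous of degree $p\geq2$, with
\begin{equation}\label{eq:ell}
\lambda I\leq D^2h\leq\Lambda I\quad\text{on }S^{n-1},\qquad 0<\lambda\leq\Lambda,
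\end{equation}
and an $h$-monotone $T\in L^{p-1}_{\rm loc}$. Their main theorem bounds $Tx-Ax-b$ in $L^\infty$ by its $L^{p-1}$-norm in a larger ball. They deduce that $Dh(x-Tx)$ has bounded deformation and that $T$ satisfies a pointwise H\"older condition of order $1/(p-1)$ a.e. Differentiability is obtained there only under an additional pointwise hypothesis on $T$. Earlier $L^\infty$-estimates are in \cite{BJR,GO,GM22,Koch}. The most general one known to us is due to Goldman and Koch \cite[Theorem 2]{GK}. It covers every $L^q$-norm, $q>0$, and costs with $D^2h(x)$ comparable to $|x|^{p-2}I$ for some $p>1$; it is stated for optimal maps, but the proof uses only \eqref{eq:mon}. See also \cite{GKT} for a large-scale version. For optimal maps and power-type costs, approximate differentiability is proved in \cite[Theorem 6.2.7]{AGS}, and differentiability a.e.\ away from the fixed points of $T$ in \cite{GK}.

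To describe our results, for $v,w\in\R^n$ put $m=(v+w)/2$, $e=(v-w)/2$ and
\[
K(v,w)=\{a\in\R^n:\ h(m+a)+h(m-a)<h(v)+h(w)\}.
\]
This set is open, convex and symmetric about the origin. For $v\neq w$ we measure its roundness by
\[
\rho(v,w)=\sup\{r\geq0:\ B_{r|e|}\subset K(v,w)\},
\]
where $B_r$ is the open ball of radius $r$ about the origin and $B_0=\emptyset$. Consider the following conditions, each of which implies the next:
\begin{itemize}
\item[(U)] $\rho$ has a positive lower bound;
\item[(L)] $\rho$ has a positive lower bound on each bounded set;
\item[(P)] $\liminf_{w\to v}\rho(v,w)>0$ for every $v\in\R^n$.
\end{itemize}
For strictly convex $h$, conditions (U) and (L) say that the ratio of the eigenvalues of $D^2h$ is bounded, respectively locally bounded, in the sense of distributions (Lemma \ref{lm:hess}). Call $T$ \emph{locally bounded} if it maps bounded sets into bounded sets. We prove the following equivalences.
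\begin{enumerate}
\item The $L^\infty$-estimate \eqref{eq:main} holds for all $h$-monotone maps if and only if $h$ satisfies (U).
\item Every locally bounded $h$-monotone map defined a.e.\ in an open set is in $BV_{\rm loc}$ of that set if and only if $h$ satisfies (L).
\item Every locally bounded $h$-monotone map is differentiable at almost every point of its domain if and only if $h$ satisfies (P).
\end{enumerate}
Under (U), which includes the costs of \cite{GM25} and \cite{GK}, no boundedness, integrability or measurability of $T$ needs to be assumed. In particular, the H\"older exponent $1/(p-1)$ of \cite{GM25} is improved to differentiability, and $T$ itself has bounded variation.

The counterexamples for (1) and (2) are optimal maps defined in all of $\R^n$. So are those for (3) when $h$ is homogeneous of degree $p>1$ and $C^2$ away from the origin. For a general $h$ violating (P), our counterexample has a domain that is not open. We do not know whether (P) remains necessary if only maps with open domain are allowed.

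Several ideas come from earlier work. Testing \eqref{eq:mon} at points placed along the displacement goes back to Bouchitt\'e, Jimenez and Rajesh \cite{BJR}, and is also the method of \cite{GK}. The inequality \eqref{eq:short} below is a form of the Monge--Mather shortening principle \cite[Chapter 8]{Vil}. Angle estimates were used in \cite{GMfine} to prove that $T$ is single-valued a.e. Parametrizing the graph by $x+Tx$ is Minty's device \cite{Min}, adapted to nondegenerate $C^2$ costs in \cite{MPW}. Convex functions whose Hessian has bounded eigenvalue ratio were studied by Kovalev and Maldonado \cite{KM}, who characterized the potentials of quasiconformal maps by the roundness of their sections. The centered sections in the appendix are due to Caffarelli \cite{Caf}.

The paper is organized as follows. Section \ref{sec:prelim} derives from \eqref{eq:mon} a cone inequality in which $h$ enters only through a constant. Sections \ref{sec:Linfty}, \ref{sec:diff} and \ref{sec:BV} use it to prove the $L^\infty$-estimate, differentiability and bounded variation (Theorems \ref{thm:Linfty}, \ref{thm:diff} and \ref{thm:BV}). Section \ref{sec:nec} contains the converses (Theorem \ref{thm:nec}) and the application to homogeneous costs (Corollary \ref{cor:hom}). The appendix, Section \ref{sec:app}, proves a lemma on sections of convex functions.

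\section{Preliminaries on $h$-monotone maps}\label{sec:prelim}

Given two points $(x,\xi)$ and $(y,\zeta)$, let $v=x-\xi$ and $w=y-\zeta$ be their displacements, and let $m,e$ be as above. With $a=x-y-e$ we have $m+a=x-\zeta$ and $m-a=y-\xi$. Therefore the inequality in \eqref{eq:mon} is equivalent to
\begin{equation}\label{eq:forb}
x-y-e\notin K(v,w).
\end{equation}
We write $G_{v,w}(a)=h(m+a)+h(m-a)-h(v)-h(w)$, so that $K(v,w)=\{G_{v,w}<0\}$. This function is even and convex in $a$, and continuous in $(v,w,a)$.

If $h$ is affine on a segment, then $K(v,w)$ is empty for all $v,w$ in that segment. So each of (U), (L), (P) implies that $h$ is strictly convex.

\begin{lemma}\label{lm:basic}
Let $h$ be strictly convex. For $v\neq w$ the set $K(v,w)$ is bounded, contains $0$, and has $\pm e$ on its boundary. The function $\rho$ takes values in $(0,1]$ and is lower semicontinuous in $\{v\neq w\}$. If $v_k\neq w_k$ converge to the same point, then $\diam K(v_k,w_k)\to0$.
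\end{lemma}

\begin{proof}
The function $G_{v,w}$ is even and strictly convex, so it has a strict minimum at $0$ and tends to infinity. It vanishes at $\pm e$. This gives the first assertion and $0<\rho\leq1$. If $\rho(v,w)>r$, then $G_{v,w}<0$ on the sphere of radius $r|e|$, and this persists for nearby pairs; hence $\rho$ is lower semicontinuous. Finally, $G_{v,v}>0$ on $\partial B_r$ for each $r>0$. If $v_k,w_k\to v$, then for large $k$ the convex set $K(v_k,w_k)$ contains $0$ and misses $\partial B_r$, so it lies in $B_r$.
\end{proof}

We next relate $\rho$ to the Hessian. For $0<\kappa\leq1$ consider the inequality
\begin{equation}\label{eq:ecc}
\kappa^2\,\partial_\theta^2h\leq\partial_\omega^2h\qquad\text{for all }\theta,\omega\in S^{n-1},
\end{equation}
in the sense of distributions.

\begin{lemma}\label{lm:hess}
Let $h$ be strictly convex and let $\Omega$ be open. If \eqref{eq:ecc} holds in $\Omega$, then $\rho(v,w)\geq\kappa$ whenever $\overline{B_{|e|}(m)}\subset\Omega$. Conversely, if $\rho(v,w)\geq\kappa$ for all $v\neq w$ in $\Omega$, then \eqref{eq:ecc} holds in $\Omega$.
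\end{lemma}

\begin{proof}
Let $|a|\leq\kappa|e|$, and suppose first that $h$ is smooth. As in \cite{GM25}, we have
\[
-G_{v,w}(a)=M(e+a)\cdot(e-a)=Me\cdot e-Ma\cdot a,
\]
where
\[
M=\int_0^1\!\!\int_0^1D^2h\big(m-e+s(e+a)+t(e-a)\big)\,ds\,dt.
\]
The points in this integral lie in $\overline{B_{|e|}(m)}$, so \eqref{eq:ecc} gives $Ma\cdot a\leq Me\cdot e$. Thus $G_{v,w}(a)\leq0$. Since \eqref{eq:ecc} is preserved by mollification, this holds without smoothness. As $G_{v,w}(0)<0$, convexity gives $G_{v,w}<0$ in $B_{\kappa|e|}$.

Conversely, for $m$ in a compact subset of $\Omega$ and $s>0$ small, the hypothesis gives
\[
h(m+\kappa s\theta)+h(m-\kappa s\theta)-2h(m)\leq h(m+s\omega)+h(m-s\omega)-2h(m).
\]
Integrate against a nonnegative test function, divide by $s^2$, and let $s\to0$.
\end{proof}

Thus a strictly convex $h$ satisfies (U) if and only if \eqref{eq:ecc} holds in $\R^n$ for some $\kappa$. It satisfies (L) if and only if \eqref{eq:ecc} holds in each ball, with $\kappa$ depending on the ball.

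\begin{remark}\label{rk:ex}
Let $h\in C^2(\R^n\setminus\{0\})$ be positively homogeneous of degree $p>1$ and satisfy \eqref{eq:ell}. Then $h$ is strictly convex and belongs to $W^{2,1}_{\rm loc}$, so $\rho\geq\sqrt{\lambda/\Lambda}$. The costs of \cite{GK} satisfy (U) for the same reason. So do sums of costs satisfying (U), such as $|x|^{3/2}+|x|^4$, which is not comparable to any power.

The three conditions are distinct. For $h(x)=f(|x|)$ the eigenvalues of the Hessian are $f''(r)$ and $f'(r)/r$, so $\sqrt{1+|x|^2}$ satisfies (L) but not (U). Next take $f\in C^1[0,\infty)\cap C^2(0,\infty)$ with $f'(0)=0$, $f''\geq1$, $f'(r)\leq2r$, and $f''$ unbounded near $0$. Then (L) fails, and the inequality in (P) holds at each $v\neq0$ by Lemma \ref{lm:hess}. For $v=0$ and $|a|\leq|e|$ we have
\[
h(v)+h(w)-2h(m)\geq|e|^2,\qquad h(m+a)+h(m-a)-2h(m)\leq8|a||e|.
\]
Hence $\rho(0,w)\geq1/8$, and (P) holds.
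\end{remark}

The positive results use $h$-monotonicity only through the following \emph{cone inequality} for two points $(x,\xi)$ and $(y,\zeta)$, with a constant $0<\sigma\leq1$:
\begin{equation}\label{eq:cone}
|\xi-\zeta+t(x-y)|\geq\sigma|\xi-\zeta|\qquad\text{for all }t\geq0.
\end{equation}
It says that the angle between $\xi-\zeta$ and $x-y$ stays away from a straight angle. It is symmetric in the two points, and invariant under separate translations and dilations of the two variables.

\begin{lemma}\label{lm:cone}
Let $(x,\xi)$ and $(y,\zeta)$ satisfy the inequality in \eqref{eq:mon}, with displacements $v$ and $w$, and let $0<\kappa\leq1$. If $v=w$ or $\rho(v,w)\geq\kappa$, then \eqref{eq:cone} holds with $\sigma=\kappa/2$.
\end{lemma}

\begin{proof}
Put $d=x-y$ and $\eta=\xi-\zeta$, so that $e=(d-\eta)/2$. We may assume $t>0$ and $d\cdot\eta<0$, since otherwise \eqref{eq:cone} is clear. In particular $v\neq w$. The function $G_{v,w}$ is convex, negative in $B_{\kappa|e|}$ and zero at $\pm e$. So $K(v,w)$ contains the ball with center $se$ and radius $(1-|s|)\kappa|e|$, for each $|s|<1$. By \eqref{eq:forb} the point $(d+\eta)/2$ is outside this ball, that is,
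\[
|(1+s)\eta+(1-s)d|\geq(1-|s|)\,\kappa\,|d-\eta|.
\]
Choosing $s$ with $(1-s)/(1+s)=t$, we obtain
\begin{equation}\label{eq:short}
|\eta+td|\geq\kappa\min\{1,t\}\,|d-\eta|.
\end{equation}
Since $d\cdot\eta<0$, the right hand side is at least $\kappa\min\{|\eta|,t|d|\}$. This proves the lemma if $t|d|\geq|\eta|/2$. Otherwise $|\eta+td|\geq|\eta|/2$ by the triangle inequality.
\end{proof}

\section{$L^\infty$-estimates for $Tx-Ax-b$}\label{sec:Linfty}

In this section we prove the estimate under (U). Suprema are taken over all values of $T$. The norms make sense because $T$ is single-valued and continuous a.e.\ by Theorem \ref{thm:diff}, whose proof does not use the theorem below.

\begin{theorem}\label{thm:Linfty}
Suppose $\rho\geq\kappa>0$. Let $T$ be $h$-monotone and defined a.e.\ in $B_R(x_0)$, and let $0<\beta<1$. Then $T$ is bounded in $B_{\beta R}(x_0)$. Moreover, if $0<q<\infty$, $A\in\R^{n\times n}$, $b\in\R^n$ and $u(x)=Tx-Ax-b$, then
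\begin{equation}\label{eq:main}
\sup_{B_{\beta R}(x_0)}|u|\leq C\left(\big((1-\beta)R\big)^{-\frac nq}\,\|u\|_{L^q(B_R(x_0))}+\|A\|^{\frac n{n+q}}\,\|u\|_{L^q(B_R(x_0))}^{\frac q{n+q}}\right),
\end{equation}
where $C$ depends only on $n$, $q$ and $\kappa$.
\end{theorem}

For the costs of \cite{GM25} and $q=p-1$, the two terms in \eqref{eq:main} give the two cases of \cite[Theorem 1]{GM25}. The proof rests on the following pointwise statement: if $u$ is large at one point, then it is large in a whole ball nearby.

\begin{lemma}\label{lm:key}
Let $M=|\zeta-Ay-b|>0$, $\omega=(\zeta-Ay-b)/M$ and $r>0$. If $x\in B_{\sigma r/4}(y+r\omega)$, and $(x,\xi)$, $(y,\zeta)$ satisfy \eqref{eq:cone}, then
\[
M\leq\frac3\sigma\big(|\xi-Ax-b|+2r\|A\|\big).
\]
\end{lemma}

\begin{proof}
Write $x-y=r(\omega+\theta)$ with $|\theta|<\sigma/4$, and put $z=(\xi-Ax-b)+A(x-y)$. Then $\xi-\zeta=z-M\omega$. Taking $t=M/r$ in \eqref{eq:cone} gives
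\[
\sigma M-|z|\leq\sigma|z-M\omega|\leq|z+M\theta|\leq|z|+\sigma M/4.
\]
Hence $M\leq3|z|/\sigma$, and we conclude because $|x-y|\leq2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Linfty}]
By Lemma \ref{lm:cone}, any two points of the graph of $T$ satisfy \eqref{eq:cone} with $\sigma=\kappa/2$. Let $r_1=(1-\beta)R/2$. If $y\in B_{\beta R}(x_0)$ and $0<r\leq r_1$, the ball in Lemma \ref{lm:key} is contained in $B_R(x_0)$.

Choose a finite subset of $\dom T$ that meets every ball of radius $\sigma r_1/4$ contained in $B_R(x_0)$, and choose one value of $T$ at each of its points. Lemma \ref{lm:key} with $A=0$, $b=0$ and $r=r_1$ shows that $T$ is bounded in $B_{\beta R}(x_0)$.

Now let $N=\|u\|_{L^q(B_R(x_0))}$, which we may assume finite. Each ball of radius $\sigma r/4$ in $B_R(x_0)$ contains a point of $\dom T$ where $|u|\leq Cr^{-n/q}N$. So Lemma \ref{lm:key} gives
\[
\sup_{B_{\beta R}(x_0)}|u|\leq C\big(r^{-n/q}N+r\|A\|\big),\qquad0<r\leq r_1.
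\]
If $A=0$ take $r=r_1$, and if $N=0$ let $r\to0$. Otherwise take $r=\min\{r_1,(N/\|A\|)^{q/(n+q)}\}$.
\end{proof}

\section{Differentiability of $h$-monotone maps}\label{sec:diff}

\begin{definition}
A multivalued map $T$ is \emph{differentiable} at $x_0\in\dom T$ if there are $\xi_0\in\R^n$ and $A\in\R^{n\times n}$ such that
\[
\sup\big\{|\zeta-\xi_0-A(y-x_0)|:\ |y-x_0|\leq s,\ \zeta\in T(y)\big\}=o(s)\qquad\text{as }s\to0.
\]
\end{definition}

This forces $T(x_0)=\{\xi_0\}$. For a single-valued map defined near $x_0$ it is ordinary differentiability.

\begin{theorem}\label{thm:diff}
Let $T$ be $h$-monotone. Suppose either that $h$ satisfies {\rm(U)}, or that $h$ satisfies {\rm(P)} and $T$ is locally bounded. Then $T$ is differentiable at almost every point of $\dom T$.
\end{theorem}

\begin{proof}
In the second case we may restrict $T$ to a ball, so that the displacements are bounded. For fixed $v$, condition (P) and Lemma \ref{lm:basic} show that $\rho(v,\cdot)$ has a positive lower bound on each bounded set. By Lemma \ref{lm:cone}, in both cases the graph $\Gamma$ of $T$ has the following property: for each $(x,\xi)\in\Gamma$ there is $\sigma>0$ such that \eqref{eq:cone} holds for all $(y,\zeta)\in\Gamma$. We shall use nothing else.

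Let $\Gamma_j$ be the set of $(x,\xi)\in\overline\Gamma$ with $|x|+|\xi|\leq j$ that satisfy \eqref{eq:cone}, with $\sigma=1/j$, for all $(y,\zeta)\in\overline\Gamma$. These sets are compact and cover $\Gamma$. Fix $j$ and put $\sigma=1/j$.

We first cover almost all of the projection of $\Gamma_j$ by sets carrying Lipschitz selections. Taking $t=1$ in \eqref{eq:cone}, we see that any two points of $\Gamma_j$ satisfy
\[
|x-y|\leq(1+j)\,|(x+\xi)-(y+\zeta)|.
\]
Hence there are a compact set $Y$ and a Lipschitz map $H:\R^n\to\R^n$ with
\[
\Gamma_j=\{(H(z),z-H(z)):z\in Y\}.
\]
Let $Y_0$ be the set of points of $Y$ where $H$ is not differentiable or $\det DH=0$. By Rademacher's theorem and the area formula, $|H(Y_0)|=0$. The set where $DH$ exists and is invertible is a countable union of sets on which $H$ is bi-Lipschitz \cite[Lemma 3.2.2]{Fed}. Intersecting these with $Y$ and taking closures, we cover $Y\setminus Y_0$ by compact sets $Y_i\subset Y$ on which $H$ is bi-Lipschitz. On $E_i=H(Y_i)$ the map $f_i(x)=(H|_{Y_i})^{-1}(x)-x$ is Lipschitz, and its graph lies in $\Gamma_j$. Extend $f_i$ to a Lipschitz map in $\R^n$.

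Almost every point of the projection of $\Gamma_j$ is, for some $i$, a density point $x_0\in E_i$ at which $f_i$ is differentiable. Fix such a point, and let $Ax+b$ be the first order Taylor polynomial of $f_i$ at $x_0$. Let $0<\e<1$. For all small $s$, every ball of radius $\sigma\e s/4$ contained in $B_{3s}(x_0)$ meets $E_i$, and $|f_i(x)-Ax-b|\leq\e s$ in $B_{3s}(x_0)$. If $(y,\zeta)\in\Gamma$ and $|y-x_0|\leq s$, we can therefore apply Lemma \ref{lm:key} with $r=\e s$, $x\in E_i$ and $\xi=f_i(x)$. We obtain
\[
|\zeta-Ay-b|\leq\frac3\sigma\,(1+2\|A\|)\,\e s.
\]
Since $\e$ is arbitrary, $T$ is differentiable at $x_0$ whenever $x_0\in\dom T$.
\end{proof}

\section{$h$-monotone maps and bounded variation}\label{sec:BV}

We write $|DT|$ for the total variation of the distributional derivative of $T$.

\begin{theorem}\label{thm:BV}
Let $T$ be $h$-monotone and defined a.e.\ in an open set $\Omega$. If $h$ satisfies {\rm(L)} and $T$ is locally bounded, then $T\in BV_{\rm loc}(\Omega)$. If $\rho\geq\kappa>0$, the boundedness assumption is not needed, and
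\[
|DT|(B_{R/4}(x_0))\leq C(n,q,\kappa)\,R^{n-1-\frac nq}\,\|T-b\|_{L^q(B_R(x_0))}
\]
for all $B_R(x_0)\subset\Omega$, $b\in\R^n$ and $0<q<\infty$.
\end{theorem}

The theorem follows from Lemma \ref{lm:cone}, Theorems \ref{thm:Linfty} and \ref{thm:diff}, and the next proposition, after a translation and a dilation of each variable.

\begin{proposition}
Let $X\subset B_1$ have full measure, and let $T:X\to\overline{B_1}$ be measurable. If any two points of the graph of $T$ satisfy \eqref{eq:cone}, then $|DT|(B_{1/2})\leq C(n,\sigma)$.
\end{proposition}

\begin{proof}
The proof has three steps:
\begin{enumerate}
\item we enlarge the preimages of $\e$-balls under $F(x)=x+Tx$ to sets of perimeter $O(\e^{n-1})$, on which $F$ still varies by $O(\e)$;
\item we use these sets to define a piecewise constant approximation $F_\e$, and show that each of its jumps is controlled by the normal component, up to an error $O(\e)$;
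\item we integrate $\operatorname{div}F_\e$ by parts.
\end{enumerate}
Constants depend only on $n$ and $\sigma$.

For $x,y\in X$ and $t\geq0$ let $Q=|F(x)-F(y)+t(x-y)|$. By \eqref{eq:cone} we have $|Tx-Ty|\leq Q/\sigma$, and then $(1+t)|x-y|\leq Q+|Tx-Ty|\leq2Q/\sigma$. So, with $\gamma=\sigma/3$,
\begin{equation}\label{eq:F}
\gamma\max\{|F(x)-F(y)|,\,|x-y|\}\leq|F(x)-F(y)+t(x-y)|.
\end{equation}

\emph{Step 1.} Let $0<\e<1$ and cover $B_2$ by at most $C\e^{-n}$ balls $B_\e(z_i)$. Let $E_i=F^{-1}(B_\e(z_i))$, and discard the indices for which this set is empty. By \eqref{eq:F} with $t=0$, the set $E_i$ lies in an open ball $B^i$ of radius $3\e/\gamma$. Fix unit vectors $\omega_1,\dots,\omega_L$, with $L\leq C$, such that every unit vector is within $\gamma/4$ of one of them. Define
\[
\mathcal C_l=\bigcup_{r>0}rB_{\gamma/4}(\omega_l),\qquad U_i=B^i\cap\bigcap_{l=1}^L(E_i+\mathcal C_l).
\]
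Since $\mathcal C_l$ is an open circular cone, $E_i+\mathcal C_l$ is the open region above a graph in the direction $\omega_l$, with Lipschitz constant at most $4/\gamma$. The closure of this region contains $E_i$. Hence
\begin{equation}\label{eq:per}
|E_i\setminus U_i|=0,\qquad\HH(\partial U_i)\leq C\e^{n-1}.
\end{equation}
We claim that
\begin{equation}\label{eq:close}
|F(x)-z_i|\leq\delta:=4\e/\gamma\qquad\text{for }x\in U_i\cap X.
\end{equation}
Let $M=|F(x)-z_i|$ and choose $l$ with $|F(x)-z_i+M\omega_l|\leq\gamma M/4$. As $x\in E_i+\mathcal C_l$, we can write $x-y=r(\omega_l+\theta)$ with $y\in E_i$, $r>0$ and $|\theta|<\gamma/4$. Then \eqref{eq:F} with $t=M/r$ gives $\gamma(M-\e)\leq\gamma M/2+\e$, which proves \eqref{eq:close}.

\emph{Step 2.} Set $F_\e(x)=z_i$, where $i$ is the first index with $x\in U_i$. By \eqref{eq:per} and \eqref{eq:close}, $F_\e$ is defined a.e.\ in $B_1$ and $|F_\e-F|\leq\delta$ a.e. It takes finitely many values and is locally constant outside the closed set $\Sigma=\bigcup_i\partial U_i$, which satisfies $\HH(\Sigma)\leq C/\e$. Therefore $F_\e\in SBV(B_1)$ and
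\[
DF_\e=\eta\otimes\nu\ \HH|_J,\qquad\eta=F^+-F^-,
\]
where $J\subset\Sigma$ is the jump set, $\nu$ is its normal, and $F^\pm$ are the one-sided approximate limits of $F_\e$; see \cite[Section 4.1]{AFP}.

Fix $x_0\in J$. Since there are finitely many values, the set $\{F_\e=F^\pm\}$ has density one at $x_0$ relative to the half-space $\{\pm(x-x_0)\cdot\nu>0\}$. Given $a$ with $a\cdot\nu>0$, we can thus find points of $X$,
\[
x_k=x_0+\frac a{2k}+o\Big(\frac1k\Big),\qquad y_k=x_0-\frac a{2k}+o\Big(\frac1k\Big),
\]
with $F_\e(x_k)=F^+$ and $F_\e(y_k)=F^-$. By \eqref{eq:close}, $|F(x_k)-F(y_k)-\eta|\leq2\delta$. Applying \eqref{eq:F} with $t=k$ and letting $k\to\infty$, we get $\gamma|\eta|\leq|\eta+a|+4\delta$. Taking the infimum over $a$ yields
\[
\gamma|\eta|\leq\max\{\eta\cdot\nu,0\}+4\delta.
\]
If $\eta\cdot\nu<0$, this forces $-\eta\cdot\nu\leq|\eta|\leq4\delta/\gamma$. So in all cases
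\begin{equation}\label{eq:jump}
\gamma|\eta|\leq\eta\cdot\nu+8\delta/\gamma\qquad\text{on }J.
\end{equation}

\emph{Step 3.} Take $\varphi\in C_0^\infty(B_1)$ with $0\leq\varphi\leq1$ and $\varphi=1$ in $B_{1/2}$. Since $\operatorname{div}F_\e=\eta\cdot\nu\ \HH|_J$, inequality \eqref{eq:jump} gives
\[
\gamma\,|DF_\e|(B_{1/2})\leq-\int F_\e\cdot D\varphi\,dx+\frac{8\delta}\gamma\,\HH(\Sigma)\leq C.
\]
As $\e\to0$ we have $F_\e\to F$ in $L^1(B_1)$. The proposition follows from the lower semicontinuity of the total variation.
\end{proof}

\section{Necessity of the conditions on the cost}\label{sec:nec}

We call a map $T:\R^n\to\R^n$ \emph{optimal} if it is Borel, $x-Tx$ is bounded, and there is $\phi:\R^n\to\R$ with
\begin{equation}\label{eq:pot}
\phi(y)-\phi(x)\leq h(y-Tx)-h(x-Tx)\qquad\text{for all }x,y\in\R^n.
\end{equation}
Summing \eqref{eq:pot} over a cycle shows that $T$ is cyclically monotone, and in particular $h$-monotone. Such a map solves the Monge problem between any compactly supported probability measure and its image under $T$ \cite[Theorem 5.10]{Vil}.

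\begin{theorem}\label{thm:nec}
Let $h:\R^n\to\R$ be convex.
\begin{enumerate}
\item[(a)] Suppose that for some $q$, $\beta$ and $C$ the estimate \eqref{eq:main} holds for all optimal maps, with $A=I$, $x_0=0$ and all $b$ and $R$. Then $h$ satisfies {\rm(U)}.
\item[(b)] If {\rm(L)} fails, there is an optimal map that is not in $BV_{\rm loc}(\R^n)$.
\item[(c)] If {\rm(P)} fails, there is a single-valued, locally bounded $h$-monotone map that fails to be differentiable on a subset of its domain of positive measure.
\end{enumerate}
\end{theorem}

\subsection{Optimal maps built from sections}
A \emph{section} of $h$ is a nonempty bounded set $Z=\{h<\ell\}$, with $\ell$ affine. Its \emph{slope} is $\pi=D\ell$. Its \emph{base point} $\mu\in Z$ is a minimum point of $h-\ell$, so that $\pi\in\partial h(\mu)$. We write $d(Z)$ for the diameter of $Z$ and $\tau(Z)$ for its thickness, that is, the least width of a slab containing $Z$. The following lemma is proved in the appendix.

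\begin{lemma}\label{lm:sect}
Let $h$ be strictly convex and $v\neq w$. There is a section $Z$ with
\[
\tfrac1{n+2}K(v,w)\subset Z-m\subset nK(v,w).
\]
In particular, $\tau(Z)\leq n(n+2)\,\rho(v,w)\,d(Z)$.
\end{lemma}

Our optimal maps are obtained by collapsing translates of sections to points.

\begin{lemma}\label{lm:build}
Let $\phi_0:\R^n\to\R$ and $\mu,\pi:\R^n\to\R^n$ satisfy
\[
\pi(x)\in\partial h(\mu(x)),\qquad\phi_0(y)\leq\phi_0(x)+\pi(x)\cdot(y-x)\qquad\text{for all }x,y.
\]
Let $a_i+Z_i$ be an at most countable family of disjoint translates of sections $Z_i=\{h<\ell_i\}$, such that $\pi=D\ell_i$ in $a_i+Z_i$. Define $Tx=a_i$ in $a_i+Z_i$, and $Tx=x-\mu(x)$ elsewhere. Then \eqref{eq:pot} holds for some $\phi$.
\end{lemma}

\begin{proof}
The function $g_i(x)=(h-\ell_i)(x-a_i)$ is negative exactly in $a_i+Z_i$. Let $\phi=\phi_0+\sum_i\min\{g_i,0\}$. Then $\phi\leq\phi_0$ and $\phi\leq\phi_0+g_i$ everywhere. If $x$ is in none of the translates, then $\phi(x)=\phi_0(x)$, and so
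\[
\phi(y)-\phi(x)\leq\pi(x)\cdot(y-x)\leq h(\mu(x)+y-x)-h(\mu(x)).
\]
If $x\in a_i+Z_i$, then $\phi(x)=\phi_0(x)+g_i(x)$, and so
\[
\phi(y)-\phi(x)\leq D\ell_i\cdot(y-x)+g_i(y)-g_i(x)=h(y-a_i)-h(x-a_i).\qedhere
\]
\end{proof}

When $\mu$ and $\pi$ are constant, we always take $\phi_0(x)=\pi\cdot x$.

\subsection{Proof of Theorem \ref{thm:nec}}
Suppose first that $h$ is affine on a segment $[v,w]$ with $v\neq w$. A subgradient $\pi$ at the midpoint is also a subgradient at $v$ and at $w$. By Lemma \ref{lm:build}, with no sections, the map equal to $x-w$ on a Borel set $S$ and to $x-v$ elsewhere is optimal. Taking $S=B_\e$, $b=-v$ and $\e\to0$ contradicts the estimate in (a). For (b) and (c) take $S=S_1\times\R^{n-1}$, where $S_1\subset\R$ and its complement both have positive measure in every interval. The resulting map is nowhere continuous and is not in $BV_{\rm loc}$. From now on we assume that $h$ is strictly convex.

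\begin{proof}[Proof of {\rm(a)}]
Let $Z$ be a section with base point $\mu$, diameter $d$ and thickness $\tau$. By Lemma \ref{lm:build}, the map equal to $0$ in $Z$ and to $x-\mu$ elsewhere is optimal. With $b=-\mu$ we have $u(x)=\mu-x$ in $Z$, and $u=0$ elsewhere. Hence
\begin{equation}\label{eq:bump}
\sup|u|\geq d/2,\qquad\|u\|_{L^q}^q\leq d^q|Z|\leq d^{n+q-1}\tau.
\end{equation}
Letting $R\to\infty$ in \eqref{eq:main} gives $\tau/d\geq(2C)^{-(n+q)}$. By Lemma \ref{lm:sect}, $\rho$ has a positive lower bound.
\end{proof}

Taking small sections in \eqref{eq:bump} also shows that the exponent $q/(n+q)$ in \eqref{eq:main} cannot be increased, for any strictly convex $h$.

\begin{proof}[Proof of {\rm(b)}]
There are bounded sequences $v_k\neq w_k$ with $\rho(v_k,w_k)\to0$. By Lemma \ref{lm:basic} we may assume that they converge to the same point $\mu_\infty$. Lemmas \ref{lm:basic} and \ref{lm:sect} then give sections $Z_k$ shrinking to $\mu_\infty$, whose diameters $d_k$ and thicknesses $\tau_k$ satisfy $\tau_k/d_k\to0$. Let $\mu_k$ and $\pi_k$ be their base points and slopes. Passing to a subsequence, $\pi_k\to\pi_\infty\in\partial h(\mu_\infty)$. Write $\pi_\infty-\pi_k=\e_k\omega_k$ with $\e_k\geq0$ and $|\omega_k|=1$. Passing to a further subsequence, there is a unit vector $\omega$ such that, for all $k\geq1$,
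\[
\omega_k\cdot\omega\geq\tfrac{11}{12},\qquad\e_{k+1}\leq\e_k/8,\qquad d_k\leq2^{-k-5},\qquad\tau_k\leq4^{-nk}d_k.
\]

We first construct a background map. Let
\[
\phi_0(x)=\pi_\infty\cdot x-\sup_k\,\e_k\max\{\omega_k\cdot x-2^{-k},0\}.
\]
This is the infimum of the affine functions $\pi_\infty\cdot x$ and $\pi_k\cdot x+\e_k2^{-k}$. It is attained at every point, since the terms in the supremum are nonnegative and tend to zero. Let $B^k$ be the ball with center $\frac32\,2^{-k}\omega$ and radius $2^{-k-3}$. These balls are disjoint and lie in $B_1$. In $B^k$ the $k$-th term of the supremum is at least $\e_k2^{-k}/4$, the earlier terms vanish, and the later ones are at most $\e_k2^{-k}/4$. So we can choose a Borel function $k(x)\in\{1,2,\dots,\infty\}$ giving an index at which the infimum is attained, with $k(x)=k$ in $B^k$. Then $\phi_0$, $\mu(x)=\mu_{k(x)}$ and $\pi(x)=\pi_{k(x)}$ satisfy the hypotheses of Lemma \ref{lm:build}.

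Next we fill a fixed proportion of $B^k$ with translates of $Z_k$. Let $W=Z_k-\mu_k$ and $\Delta=W-W$. Then $\Delta$ is open, convex and symmetric, $W\subset\Delta\subset B_{d_k}$, and $|\Delta|\leq(n+1)^n|W|$ by \eqref{eq:bary}. The inradius of $\Delta$ is $\tau_k$, so there is $f\in\partial\Delta$ with $|f|=\tau_k$. Let $\frac12B^k$ be the ball concentric with $B^k$ of half the radius. Choose a maximal family of points $y_1,\dots,y_N\in\frac12B^k$ such that the sets $y_i+2\Delta$ are disjoint. These sets lie in $B^k$. By maximality the sets $y_i+4\Delta$ cover $\frac12B^k$, so $N|W|\geq c\,2^{-nk}$, with $c=c(n)>0$.

Apply Lemma \ref{lm:build} to all the translates $y_i+W$, for all $k$. We obtain an optimal map $T$; let $V(x)=x-Tx$. If $x\in y_i+W$, then $V(x)=\mu_k+x-y_i$. The point $x+f$ lies in $y_i+2\Delta$, but not in $y_i+W$ because $f\notin\Delta$. Hence $V(x+f)=\mu_k$. Choose $z_0\in\overline W$ with $|z_0|\geq d_k/2$. Then $|z|\geq d_k/4$ on the subset $z_0+\frac14(W-z_0)$ of $W$, so $\int_W|z|\,dz\geq4^{-n-1}d_k|W|$. If $V$ were in $BV(B_2)$, we would get
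\[
\tau_k\,|DV|(B_2)\geq\int_{B_1}|V(x+f)-V(x)|\,dx\geq N\int_W|z|\,dz\geq c'\,2^{-nk}d_k,
\]
with $c'=c'(n)>0$. Thus $|DV|(B_2)\geq c'\,2^{nk}$ for every $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Let $w_k\to v$ with $\rho_k=\rho(v,w_k)\to0$. The inradius of $K_k=K(v,w_k)$ is $r_k=\rho_k|v-w_k|/2$. By symmetry there is a unit vector $\nu_k$ with $K_k\subset\{a:|a\cdot\nu_k|<r_k\}$.

The function $G_{v,w_k}$ is positive on the compact set $\partial(2K_k)$. So there is a neighborhood $O_k$ of $v$, not containing $w_k$, such that $K(v',w_k)\subset2K_k$ for all $v'\in O_k$. Since $(v'-w_k)/2$ lies in the closure of $K(v',w_k)$, we deduce from \eqref{eq:forb} that
\begin{equation}\label{eq:compat}
(x,x-v')\text{ and }(y,y-w_k)\text{ satisfy \eqref{eq:mon}}\quad\text{if }v'\in O_k\text{ and }|(x-y)\cdot\nu_k|\geq4r_k.
\end{equation}
Choosing a subsequence inductively and setting $s_k=2^{k+6}r_k$, we may assume that, for $k\geq1$,
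\[
\rho_k\leq4^{-k},\qquad(1+\sqrt n\,s_k)^n\leq2,\qquad s_k\leq r_l\ \text{ and }\ w_k\in O_l\ \text{ for }l<k.
\]
Let $\delta_k(x)=\dist(x\cdot\nu_k,s_k\Z)$, and consider the disjoint sets
\[
L_0=\{\delta_l\geq5r_l\text{ for all }l\},\qquad L_k=\{\delta_k\leq r_k,\text{ and }\delta_l\geq5r_l\text{ for }l<k\}.
\]
Define $Tx=x-v$ in $L_0$ and $Tx=x-w_k$ in $L_k$. Two points of the same set satisfy \eqref{eq:mon} by convexity. If $y\in L_k$ with $k\geq1$, and $x$ is in $L_0$ or in $L_l$ with $l>k$, then $|(x-y)\cdot\nu_k|\geq\delta_k(x)-\delta_k(y)\geq4r_k$, and \eqref{eq:compat} applies. Hence $T$ is $h$-monotone.

Let $E=\{x\in B_1:\delta_k(x)\geq6r_k\text{ for all }k\}\subset L_0$. Tile $\R^n$ by cubes of side $s_k$ with one edge parallel to $\nu_k$. The set $\{\delta_k<6r_k\}$ occupies the fraction $12r_k/s_k$ of each cube, and the cubes meeting $B_1$ have total measure at most $2|B_1|$. So $|B_1\setminus E|\leq24\sum_k2^{-k-6}|B_1|=\frac38|B_1|$.

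Given $x_0\in E$, choose $y_k$ with $\delta_k(y_k)=0$ and $|y_k-x_0|\leq s_k/2$. For $l<k$ we have $\delta_l(y_k)\geq6r_l-r_l/2>5r_l$, so $y_k$ is an interior point of $L_k$. Finally,
\[
\frac{|(y_k-Ty_k)-(x_0-Tx_0)|}{|y_k-x_0|}\geq\frac{|w_k-v|}{s_k}=\frac1{2^{k+5}\rho_k}\to\infty.
\]
Therefore $T$ is not differentiable at $x_0$.
\end{proof}

\subsection{Homogeneous costs}
When the sections at one base point degenerate, the map in (c) can be taken to be optimal.

\begin{proposition}\label{pr:thin}
Suppose $h$ has sections $Z_k$ with a common slope and a common base point $\mu$, such that $d(Z_k)\to0$ and $\tau(Z_k)/d(Z_k)\to0$. Then there is an optimal map that fails to be differentiable on a set of positive measure.
\end{proposition}

\begin{proof}
Let $W_k=Z_k-\mu$, $d_k=d(Z_k)$, $\tau_k=\tau(Z_k)$ and $N_k=n+k$. Let $0<\e<1$ be a constant depending only on $n$, to be chosen. Passing to a subsequence, we may assume
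\[
d_k\leq1,\qquad N_k^n\tau_k\leq\e2^{-k}d_k,\qquad2d_k\leq\tau_l\ \text{ for }l<k.
\]

Fix $k$ and omit it from the notation. Use orthonormal coordinates in which $W$ lies in an open slab of width $\tau$ orthogonal to the last coordinate vector $e_n$. Put $s=d/N$, so that $N^{n-1}\tau\leq s$. For $j=(j',j_n)\in\Z^n$ set
\[
y_j=sj+\chi(j')\,\tau e_n,
\]
where $\chi(j')\in\{0,\dots,N^{n-1}-1\}$ enumerates the residue classes of $j'\in\Z^{n-1}$ modulo $N$. Then $y_j\in sj+[0,s)^n$. Let $i\neq j$. If $i_n\neq j_n$ or $\chi(i')\neq\chi(j')$, the last coordinates of $y_i$ and $y_j$ differ by at least $\tau$. Otherwise $|y_i-y_j|\geq Ns=d$. In both cases the open sets $y_i+W$ and $y_j+W$ are disjoint.

Let $V_k$ be the union of these translates, and let $\widehat V_k$ be its $\tau_k$-neighborhood. The $\tau$-neighborhood of each translate has measure at most $3\tau(4d)^{n-1}$, and at most $C(n)s^{-n}$ of these neighborhoods meet $B_1$. So $|\widehat V_k\cap B_1|\leq C(n)\,\e2^{-k}$. For $\e$ small, the set $E=B_1\setminus\bigcup_k\widehat V_k$ has positive measure.

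For each $k$ keep those translates of $W_k$ that meet no $V_l$ with $l<k$. The resulting family is disjoint, and Lemma \ref{lm:build} gives an optimal map $T$. If $x_0\in E$, then $x_0-Tx_0=\mu$. Choose $z_k\in W_k$ with $|z_k|\geq d_k/3$, and then a point $y_j$ of the $k$-th stage such that $x_k=y_j+z_k$ satisfies $|x_k-x_0|\leq\sqrt n\,d_k/N_k$. The translate $y_j+W_k$ lies in $B_{2d_k}(x_0)$, which meets no $V_l$ with $l<k$. So this translate was kept, and $x_k-Tx_k=\mu+z_k$. Hence
\[
\frac{|(x_k-Tx_k)-(x_0-Tx_0)|}{|x_k-x_0|}\geq\frac{N_k}{3\sqrt n}\to\infty.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:hom}
Let $h$ be convex, positively homogeneous of degree $p>1$, and $C^2$ in $\R^n\setminus\{0\}$.
\begin{enumerate}
\item[(i)] If \eqref{eq:ell} holds, then every $h$-monotone map is differentiable a.e.\ in its domain. In any open set where it is defined a.e., the map is in $L^\infty_{\rm loc}\cap BV_{\rm loc}$ and satisfies \eqref{eq:main}, with $C$ depending only on $n$, $q$ and $\Lambda/\lambda$.
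\item[(ii)] If $D^2h$ is singular at some point of $S^{n-1}$, then each of the three properties (differentiability a.e., locally bounded variation, and the estimate \eqref{eq:main}) fails in the class of optimal maps.
\end{enumerate}
The conclusion of {\rm(ii)} also holds for $h(x)=\sum_i|x_i|^p$ whenever $1<p<\infty$ and $p\neq2$.
\end{corollary}

\begin{proof}
Part (i) follows from Remark \ref{rk:ex} and Theorems \ref{thm:Linfty}, \ref{thm:diff} and \ref{thm:BV}.

In (ii) we may assume that $h$ is strictly convex, since the other case was settled in the proof of Theorem \ref{thm:nec}. Let $Q=D^2h(\mu)$ be singular, with $|\mu|=1$. Strict convexity along the ray through $\mu$ gives $Q\mu\cdot\mu=p(p-1)h(\mu)>0$, so $Q\neq0$. Put
\[
g(z)=h(\mu+z)-h(\mu)-Dh(\mu)\cdot z=\tfrac12Qz\cdot z+o(|z|^2),\qquad W_t=\{g<t\}.
\]
The sets $\mu+W_t$ are sections with base point $\mu$ and slope $Dh(\mu)$, and their diameters $d_t$ tend to $0$ with $t$. If $\theta$ is a unit vector in the kernel of $Q$, then $d_t\theta\notin W_t$, so $t\leq g(d_t\theta)=o(d_t^2)$. It follows that $Qz\cdot z=o(d_t^2)$ uniformly in $W_t$. Since $Q\neq0$, this gives $\tau(W_t)=o(d_t)$. By Proposition \ref{pr:thin}, some optimal map fails to be differentiable on a set of positive measure. By Theorem \ref{thm:diff}, condition (P) fails, and hence so do (L) and (U). Theorem \ref{thm:nec} gives the remaining assertions.

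For $h(x)=\sum|x_i|^p$ with $p>2$, part (ii) applies at $\mu=(1,0,\dots,0)$. For $1<p<2$ and the same $\mu$, the set $W_t$ has diameter at least $c\sqrt t$ and thickness at most $2t^{1/p}=o(\sqrt t)$. So Proposition \ref{pr:thin} applies, and we conclude as before.
\end{proof}

\section{Appendix}\label{sec:app}

We recall the classical inclusion of Minkowski and Radon: if $Y\subset\R^n$ is bounded, open and convex, with barycenter at the origin, then $-Y\subset nY$. In particular,
\begin{equation}\label{eq:bary}
-Y\subset nY,\qquad|Y-Y|\leq(n+1)^n|Y|.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lm:sect}]
Let $t=\frac12(h(v)+h(w))-h(m)>0$, and for $\pi\in\R^n$ put
\[
g_\pi(z)=h(m+z)-h(m)-\pi\cdot z.
\]
For every $\pi$ we have $K(v,w)=\{a:g_\pi(a)+g_\pi(-a)<2t\}$.

We first find $\pi$ such that $Y=\{g_\pi<t\}$ is bounded and has barycenter $0$. This is the centered section of \cite{Caf}, and we include a proof. The function
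\[
\Psi(\pi)=\int_{\R^n}\max\{t-g_\pi,0\}\,dz
\]
is lower semicontinuous by Fatou's lemma. It tends to infinity with $|\pi|$, as one sees by integrating over $B_1$ only. It is finite for $\pi\in\partial h(m)$, because then $g_\pi$ grows at least linearly by strict convexity. So $\Psi$ has a minimum point $\pi$.

If $Y$ were unbounded, it would contain a ray from the origin. Then $g_\pi$ would be nonincreasing along every line in that direction, hence at most $t/2$ on a half-cylinder, and $\Psi(\pi)$ would be infinite. Thus $Y$ is bounded and $g_\pi$ grows at least linearly. Since $\{g_\pi=t\}$ has measure zero, we may differentiate under the integral sign, and we get $0=D\Psi(\pi)=\int_Yz\,dz$.

By \eqref{eq:bary}, $\frac1nY\subset Y\cap(-Y)\subset K(v,w)$. For $z\in Y$ we have $-z/n\in Y$, so convexity and $g_\pi(0)=0$ give
\[
0\leq g_\pi(z)+n\,g_\pi(-z/n)<g_\pi(z)+nt.
\]
Hence $g_\pi>-nt$ everywhere. If $a\in K(v,w)$, it follows that $g_\pi(a)<(n+2)t$, and so $a/(n+2)\in Y$. Therefore the section $Z=m+Y$ satisfies both inclusions. Finally, $K(v,w)$ has thickness $2\rho(v,w)|e|$ and diameter at least $2|e|$, which gives the last assertion.
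\end{proof}

\end{document}
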